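\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\Scal}{\mathrm{Scal}^g}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hk}{\mathbin{\lrcorner}}

\begin{document}

\title[Integrable $\G$-manifolds and Killing spinor equations]
{Scalar curvature of integrable $\G$-manifolds and Killing spinor equations in dimension $7$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Friedrich--Ivanov formula for the scalar curvature of an integrable $\G$-manifold, and of their description of the solutions to the Killing spinor equations in dimension $7$. We regard the torsion form as an endomorphism of the real spinor bundle and find its values on an orthonormal frame by differentiating one algebraic identity. The existence and uniqueness of the connection with skew-symmetric torsion, the scalar curvature and the dilation are all read off from these values.
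\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Supersymmetric string backgrounds lead to spinors which are parallel for a metric connection with torsion. For a dilation function $\Phi$ and a $3$-form $H$, the Killing spinor equations of Strominger \cite{Stro} are
\begin{equation}\label{ks}\tag{$*$}
\nabla\Psi=0,\qquad \big(d\Phi-\tfrac12H\big)\cdot\Psi=0,
\end{equation}
where $\nabla=\nabla^g+\frac12H$ is the metric connection with torsion $H$ and $\Psi$ is a non-zero spinor field. In dimension $7$ a real unit spinor defines a $\G$-structure, with fundamental $3$-form $\omega$ and Lee form
\begin{equation}\label{lee}
\theta=-\tfrac13*(*d\omega\wedge\omega).
\end{equation}
The structure is called \emph{integrable} if $d{*\omega}=\theta\wedge*\omega$. It is \emph{cocalibrated of pure type $W_3$} if $d{*\omega}=0$ and $d\omega\wedge\omega=0$. In this note we reprove the two main results of Friedrich and Ivanov \cite{FI2}, together with the existence theorem from \cite{FI1} on which they rest.

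\begin{thm}\label{th1}
An integrable $\G$-structure $(g,\omega)$ is preserved by exactly one connection with totally skew-symmetric torsion. This torsion is
\begin{equation}\label{tor}
T=-*d\omega+\tfrac16(d\omega,*\omega)\,\omega+*(\theta\wedge\omega).
\end{equation}
Moreover, $\theta=-\frac13*(\delta\omega\wedge*\omega)$, and the Riemannian scalar curvature is
\begin{equation}\label{sc}
\Scal=\tfrac1{18}(d\omega,*\omega)^2+2\|\theta\|^2-\tfrac1{12}\|T\|^2+3\,\delta\theta .
\end{equation}
\end{thm}

\begin{thm}\label{th2}
On a connected $7$-manifold the following are equivalent:
\begin{enumerate}
\item the equations \eqref{ks} have a solution, with dilation $\Phi$;
\item there is an integrable $\G$-structure with closed Lee form which is locally conformal to a cocalibrated structure of pure type $W_3$.
\end{enumerate}
More precisely, a real unit spinor solves \eqref{ks} if and only if its $\G$-structure satisfies
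\begin{equation}\label{sys}
d{*\omega}=\theta\wedge*\omega,\qquad (d\omega,*\omega)=0,\qquad \theta=-2\,d\Phi
\end{equation}
and $H=T=-*d\omega-2*(d\Phi\wedge\omega)$. In that case
\begin{equation}\label{scphi}
\Scal=8\|d\Phi\|^2-\tfrac1{12}\|T\|^2-6\,\triangle\Phi,\qquad \triangle=\delta d,
\end{equation}
and $\Phi$ is constant if and only if the structure is cocalibrated of pure type $W_3$.
\end{thm}

Here $(\cdot\,,\cdot)$ is the inner product of forms for which the monomials are orthonormal, and $|\cdot|$ is its norm. Double bars denote the tensor norm, so that $\|\theta\|^2=|\theta|^2$ and $\|T\|^2=6|T|^2$. The operator $\delta$ is the formal adjoint of $d$; thus $\delta\omega=-*d{*\omega}$. The second expression for $\theta$ is printed with the opposite sign in \cite{FI2}, and our sign agrees with \cite{IS}. Since only $d\Phi$ occurs in \eqref{ks}, the dilation may be defined locally, up to additive constants. For a globally defined $\Phi$, Theorem~\ref{th2} and its proof hold with ``exact'' and ``globally'' in place of ``closed'' and ``locally''.

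Several proofs of \eqref{sc} are known. The original one starts from the existence theorem for $\nabla$, which is obtained in \cite{FI1} by representation theory. It then combines two Schr\"odinger--Lichnerowicz formulas, with and without torsion, to eliminate $dT$ and a $4$-form quadratic in $T$. The scalar curvature of an arbitrary $\G$-structure was computed by Bryant \cite{Br} using invariant theory, and by Karigiannis \cite{Ka} from the $\G$-Bianchi identity (see also \cite[\S2.8]{DGK}). Niedzia\l omski \cite{Ni} used a divergence formula for the intrinsic torsion. To reach Theorem~\ref{th1} along these routes one also has to split the intrinsic torsion into irreducible parts and identify $T$. Ivanov and Stanchev \cite{IS} derive \eqref{sc} directly from the curvature identities of $\nabla$, using the existence theorem and the contraction identities for $\omega$ and $*\omega$. The expression for $H$ in Theorem~\ref{th2} also appears in \cite{GKMW}.

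Our proof consists in computing $T$ as an $8\times8$ matrix (Proposition~\ref{key}). Its columns turn out to be given by the first derivatives of $\Psi$. Comparing columns proves existence and uniqueness of $\nabla$. Summing their squares gives $|\nabla^g\Psi|^2$ in terms of $|T|^2$, and hence the scalar curvature. The first column gives the dilation. We need no decomposition into irreducible $\G$-modules, no contraction identities, and neither $dT$ nor the curvature of $\nabla$. Apart from elementary Clifford algebra, we quote only the correspondence between unit spinors and $\G$-structures and the Riemannian Schr\"odinger--Lichnerowicz formula.

The idea of applying the latter formula to $\Psi$ is taken from \cite{FI2}. The algebraic identity \eqref{fierz} is the classical Fierz identity; see \cite{ACFH}, where $\G$-structures are studied through $\nabla^g\Psi$. Differentiating $\Psi\otimes\Psi$ to obtain $d\omega$ and $\delta\omega$ is also a known device. It was used by Witt \cite{Wi} for generalised $\G$-structures and by Ammann, Weiss and Witt \cite[\S6]{AWW} to compare energy functionals. What we add is the matrix form \eqref{col} of the torsion and the deduction of both theorems from it.

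\section{Algebraic properties of $\G$-structures}

We first fix the standard spinor notation (see \cite{LM}). Let $(M^7,g)$ be a Riemannian spin manifold and $e_1,\dots,e_7$ a local oriented orthonormal frame. We identify vectors with $1$-forms and write Clifford products by juxtaposition. The real spinor bundle $S$ is Euclidean of rank $8$. Vectors act on it skew-symmetrically, with $XX=-|X|^2$, and we choose the representation in which $e_1\cdots e_7=1$. For a $3$-form $\alpha$,
\begin{equation}\label{cl}
X\alpha=X\wedge\alpha-X\hk\alpha,\qquad
\alpha X=-X\wedge\alpha-X\hk\alpha,\qquad
\sum_ie_i(e_i\hk\alpha)=3\alpha .
\end{equation}

Give $\mathrm{End}(S)$ the inner product $(A,B)=\frac18\operatorname{tr}(A^tB)$. A monomial $e_I$ of degree $1,\dots,6$ anticommutes with some $e_j$ and is therefore traceless. So the $64$ monomials of degree at most $3$ are orthonormal, and
\begin{equation}\label{end}
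\mathrm{End}(S)=\Lambda^0\oplus\Lambda^1\oplus\Lambda^2\oplus\Lambda^3\qquad\text{isometrically.}
\end{equation}
Forms of degree $0$ and $3$ are symmetric, and those of degree $1$ and $2$ are skew-symmetric. For $|I|=3$ we have $e_Ie_I=1=e_I(*e_I)$. Hence \emph{a $3$-form and its Hodge dual are the same endomorphism}.

If $\Psi$ is a unit spinor field, then $\Psi,e_1\Psi,\dots,e_7\Psi$ is an orthonormal frame of $S$. Put
\[
\omega=-\sum_{i<j<k}(e_{ijk}\Psi,\Psi)\,e_{ijk}.
\]
It is classical that, in a suitable orthonormal frame,
\[
\omega=e_{127}+e_{135}-e_{146}-e_{236}-e_{245}+e_{347}+e_{567},
\]
and that every $\G$-structure arises in this way from a unit spinor of its induced spin structure (see \cite[Ch.~IV, \S10]{LM}, \cite{FKMS}, \cite[\S2]{ACFH}). Such a frame is positively oriented, because $e_{127}$, $e_{347}$ and $e_{567}$ send $\Psi$ to $-\Psi$ and their product is $-e_1\cdots e_7$.

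\begin{pro}\label{alg}
For every spinor $\varphi$,
\begin{equation}\label{fierz}
\omega\varphi=\varphi-8(\varphi,\Psi)\Psi .
\end{equation}
For every $4$-form $\gamma$, $2$-form $\beta$ and vector $X$,
\begin{equation}\label{pair}
(\gamma\Psi,\Psi)=-(\gamma,*\omega),\quad
(\gamma\Psi,X\Psi)=-(\gamma,X\wedge\omega),\quad
(\beta\Psi,X\Psi)=(\beta,X\hk\omega).
\end{equation}
\end{pro}

\begin{proof}
Let $P$ be the orthogonal projection onto $\Psi$. For any endomorphism $A$ we have $(A,8P)=(A\Psi,\Psi)$ and $(A,8XP)=(A\Psi,X\Psi)$. Expanding $8P$ in the monomial basis of \eqref{end} gives $8P=1-\omega$, which is \eqref{fierz}. Therefore $8XP=X-X\wedge\omega+X\hk\omega$, and \eqref{pair} follows by taking $A=\gamma$ and $A=\beta$.
\end{proof}

Differentiating \eqref{fierz} with respect to any metric connection $\nabla$ gives
\begin{equation}\label{der}
(\nabla_X\omega)\varphi=-8(\varphi,\nabla_X\Psi)\Psi-8(\varphi,\Psi)\nabla_X\Psi .
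\end{equation}
Since $\nabla_X\Psi\perp\Psi$, it follows that $\nabla\omega=0$ if and only if $\nabla\Psi=0$.

Finally, $X\wedge\eta=(*\eta)(X)\,\vol$ for a $6$-form $\eta$, so that
\begin{equation}\label{lee2}
3\theta(X)=(d\omega,X\wedge\omega),\qquad
\big({*(\delta\omega\wedge*\omega)}\big)(X)=(\delta\omega,X\hk\omega).
\end{equation}
We shall use the abbreviations
\[
\mu=\tfrac16(d\omega,*\omega),\qquad \tau=\delta\omega+\theta\hk\omega .
\]
As $*(\theta\wedge*\omega)=\theta\hk\omega$, the structure is integrable exactly when $\tau=0$.

\section{Conformal changes of integrable $\G$-structures}

\begin{pro}\label{conf}
Let $(g,\omega)$ be integrable. Then $(e^{2f}g,e^{3f}\omega)$ is cocalibrated of pure type $W_3$ if and only if $\theta=-4\,df$ and $\mu=0$.
\end{pro}

\begin{proof}
The new $3$-form and its Hodge dual are $e^{3f}\omega$ and $e^{4f}{*\omega}$, and
\[
d(e^{4f}{*\omega})=e^{4f}(\theta+4\,df)\wedge*\omega,\qquad
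d(e^{3f}\omega)\wedge e^{3f}\omega=6\mu\,e^{6f}\vol .
\]
The map $X\mapsto *(X\wedge*\omega)=X\hk\omega$ is injective, since $(X\hk\omega)\Psi=3X\Psi$ by \eqref{cl} and \eqref{fierz}. The claim follows.
\end{proof}

\section{The torsion as a matrix, parallel spinors and scalar curvature}

In this section $(g,\omega)$ is an arbitrary $\G$-structure with unit spinor $\Psi$, and $T$ is the $3$-form \emph{defined} by \eqref{tor}. We write $\nabla^g_i=\nabla^g_{e_i}$ and denote by $D=\sum_ie_i\nabla^g_i$ the Riemannian Dirac operator.

\begin{pro}\label{key}
Put $\xi=(\mu+\theta)\Psi$. Then $D\Psi=\frac34\xi$ and, for every vector $X$,
\begin{equation}\label{col}
(T+\tau)\Psi=-\xi,\qquad (T+\tau)X\Psi=8\nabla^g_X\Psi+X\xi .
\end{equation}
Moreover, $\theta=-\frac13*(\delta\omega\wedge*\omega)$.
\end{pro}

\begin{proof}
Consider the endomorphism $K=d\omega-\delta\omega$, whose transpose is $K^t=d\omega+\delta\omega$. By \eqref{cl},
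\[
K=\sum_i\big(e_i\wedge\nabla^g_i\omega+e_i\hk\nabla^g_i\omega\big)=-\sum_i(\nabla^g_i\omega)\,e_i .
\]
So \eqref{der} gives $K\varphi=-8(\varphi,D\Psi)\Psi-8\sum_i(\varphi,e_i\Psi)\nabla^g_i\Psi$, that is,
\begin{equation}\label{K}
K\Psi=-8(D\Psi,\Psi)\Psi,\qquad KX\Psi=-8(D\Psi,X\Psi)\Psi-8\nabla^g_X\Psi .
\end{equation}
In particular $(K\Psi,X\Psi)=0$ and $(K^t\Psi,X\Psi)=-8(D\Psi,X\Psi)$. As $d\omega$ and $-\delta\omega$ are the symmetric and skew-symmetric parts of $K$, we obtain
\[
(d\omega\,\Psi,\Psi)=-8(D\Psi,\Psi),\qquad
(d\omega\,\Psi,X\Psi)=(\delta\omega\,\Psi,X\Psi)=-4(D\Psi,X\Psi).
\]
By \eqref{pair} and \eqref{lee2} these equations say that
\[
6\mu=8(D\Psi,\Psi),\qquad 3\theta(X)=-(\delta\omega,X\hk\omega)=4(D\Psi,X\Psi).
\]
This proves $D\Psi=\frac34\xi$ and the formula for $\theta$.

The Hodge stars in \eqref{tor} do not change the endomorphisms. Hence, by \eqref{cl},
\[
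T+\tau=-d\omega+\mu\omega+\theta\wedge\omega+\delta\omega+\theta\hk\omega=-K+\omega(\mu-\theta).
\]
We evaluate this with \eqref{K} and \eqref{fierz}, noting that $(\theta X\Psi,\Psi)=-\theta(X)$:
\begin{align*}
(T+\tau)\Psi&=6\mu\Psi-7\mu\Psi-\theta\Psi,\\
(T+\tau)X\Psi&=6\theta(X)\Psi+8\nabla^g_X\Psi+\mu X\Psi-\theta X\Psi-8\theta(X)\Psi .
\end{align*}
Since $-\theta X-2\theta(X)=X\theta$, this is \eqref{col}.
\end{proof}

\begin{co}\label{conn}
Let $\nabla=\nabla^g+\frac12H$ for a $3$-form $H$. Then $\nabla\Psi=0$ if and only if $\tau=0$ and $H=T$.
\end{co}

\begin{proof}
On spinors $\nabla_X=\nabla^g_X+\frac14X\hk H$. By \eqref{cl}, the equation $\nabla\Psi=0$ is therefore equivalent to
\begin{equation}\label{par}
HX\Psi=8\nabla^g_X\Psi-XH\Psi\qquad\text{for all }X .
\end{equation}
If $\tau=0$, then $H=T$ satisfies \eqref{par} by \eqref{col}. Conversely, let $\nabla\Psi=0$. Then
\[
D\Psi=-\tfrac14\sum_ie_i(e_i\hk H)\Psi=-\tfrac34H\Psi,
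\]
so $H\Psi=-\xi$. By \eqref{par} and \eqref{col}, the endomorphisms $H$ and $T+\tau$ agree on the frame $\Psi,e_1\Psi,\dots,e_7\Psi$. Thus $H=T+\tau$, and comparing degrees in \eqref{end} gives $\tau=0$ and $H=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
In view of Proposition~\ref{key} and Corollary~\ref{conn}, only \eqref{sc} remains. Sum the squares of the eight columns \eqref{col}. By \eqref{end} and $D\Psi=\frac34\xi$,
\begin{align*}
8\big(|T|^2+|\tau|^2\big)&=|\xi|^2+\sum_i|8\nabla^g_i\Psi+e_i\xi|^2\\
&=8|\xi|^2+64|\nabla^g\Psi|^2-16(D\Psi,\xi)=64|\nabla^g\Psi|^2-4|\xi|^2 .
\end{align*}
Next take the inner product of $\Psi$ with the Schr\"odinger--Lichnerowicz formula \cite{Li}
\[
D^2\Psi=(\nabla^g)^*\nabla^g\Psi+\tfrac14\Scal\,\Psi .
\]
Since $|\Psi|=1$, we have $((\nabla^g)^*\nabla^g\Psi,\Psi)=|\nabla^g\Psi|^2$. The codifferential of the $1$-form $X\mapsto(D\Psi,X\Psi)=\frac34\theta(X)$ is $(D^2\Psi,\Psi)-|D\Psi|^2$. Therefore
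\begin{equation}\label{gen}
\Scal=3\,\delta\theta+4|D\Psi|^2-4|\nabla^g\Psi|^2
=3\,\delta\theta+2|\xi|^2-\tfrac12|T|^2-\tfrac12|\tau|^2 .
\end{equation}
Finally, $2|\xi|^2=2\mu^2+2|\theta|^2=\frac1{18}(d\omega,*\omega)^2+2\|\theta\|^2$ and $\frac12|T|^2=\frac1{12}\|T\|^2$. For $\tau=0$ this is \eqref{sc}.
\end{proof}

\begin{rem}
Formula \eqref{gen} holds for every $\G$-structure. In terms of Bryant's torsion forms one has $\mu=\frac76\tau_0$, $\theta=4\tau_1$, $\tau=\tau_2$ and $T=\frac16\tau_0\,\omega+*(\tau_1\wedge\omega)-\tau_3$. So the same argument proves his formula \cite[(4.28)]{Br},
\[
\Scal=12\,\delta\tau_1+\tfrac{21}8\tau_0^2+30|\tau_1|^2-\tfrac12|\tau_2|^2-\tfrac12|\tau_3|^2 .
\]
\end{rem}

\section{Solving the Killing spinor equations in dimension $7$}

\begin{proof}[Proof of Theorem \ref{th2}]
The equations \eqref{ks} have real coefficients, and they are unchanged when the sign of Clifford multiplication is reversed. Also, a $\nabla$-parallel spinor has constant length. So it suffices to consider unit sections $\Psi$ of $S$.

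By Corollary~\ref{conn}, the first equation of \eqref{ks} holds if and only if the $\G$-structure of $\Psi$ is integrable and $H=T$. In that case \eqref{col} gives
\[
\big(d\Phi-\tfrac12H\big)\Psi=\tfrac12\mu\,\Psi+\big(d\Phi+\tfrac12\theta\big)\Psi .
\]
The two summands are orthogonal, so the second equation holds if and only if $\mu=0$ and $\theta=-2\,d\Phi$. This proves \eqref{sys}. Substituting into \eqref{tor} and \eqref{sc} gives the formula for $H$ and \eqref{scphi}.

By Proposition~\ref{conf} with $f=\Phi/2$, an integrable structure satisfies \eqref{sys} exactly when $(e^{\Phi}g,e^{3\Phi/2}\omega)$ is cocalibrated of pure type $W_3$. Hence (1) implies (2). Conversely, under (2) the same proposition gives $\mu=0$ and local functions $f$ with $\theta=-4\,df$. They differ by constants on overlaps, and $\Phi=2f$ satisfies \eqref{sys}. The assertion on constant dilation is Proposition~\ref{conf} with $f=0$.
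\end{proof}

\end{document}
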